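# The Navier–Stokes–Fourier limit of non-bilinear kinetic equations: large data at critical regularity, no spectral gap, and sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the strong incompressible Navier–Stokes–Fourier (NSF) limit for an abstract class of kinetic equations whose collision operator need not be bilinear. The data may be large and ill-prepared, with limit only in the critical space $H^{d/2-1}$. The spectral gap is replaced by finiteness of the transport coefficients. For smooth localized data, the error after removal of the initial layers is $O(\varepsilon^{1/2})$ for $d=2$, $O(\varepsilon|\log\varepsilon|)$ for $d=3$, and $O(\varepsilon)$ for $d\ge4$. All three rates are attained.

## 1. Introduction

Let $d\ge2$ and consider $\varepsilon\partial_tF+v\cdot\nabla_xF=\varepsilon^{-1}\mathcal C[F]$ on $\mathbb R^d_x\times\mathbb R^d_v$, with collisions local in $x$. Near an equilibrium $\mathcal M$, write $\mathcal C[\mathcal M+\phi]=-\Lambda\phi+Q(\phi,\phi)+R(\phi)$. For $F=\mathcal M+\varepsilon f$ the equation is
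$$\partial_tf+\varepsilon^{-1}v\cdot\nabla_xf+\varepsilon^{-2}\Lambda f=\varepsilon^{-1}\mathcal N(f),\qquad \mathcal N(f)=Q(f,f)+\varepsilon^{-2}R(\varepsilon f).\tag{1}$$

**Known results.** The NSF limit was derived formally in [BGL], and for small strong solutions of the Boltzmann equation in [BU].

- Gervais [G] proves the abstract limit with $R\neq0$. He assumes a spectral gap, a splitting of $\Lambda$, and small data in $H^s$ with $s>d/2$, plus a low-frequency condition if $d=2$. His best rate for ill-prepared data is $\varepsilon^{1/2}$.
- For $R=0$ and $s>d/2$, large data are treated in [GT] (hard spheres) and [GL] (abstract operators with a gap).
- Carrapatoso, Gallagher and Tristani [CGT] reach $H^{1/2}(\mathbb T^3)$ for Boltzmann and Landau operators with a gap. Their data are well-prepared, with fluid part truncated at frequency $\varepsilon^{-a}$, $a<1/4$. They leave open the extension to ill-prepared data in $\mathbb R^3$ and to very soft potentials. Low-regularity data for the Boltzmann–Fermi–Dirac equation with hard potentials are treated in [JWZ].
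- Without a gap, [CC] treats small data for the non-cutoff Boltzmann equation.
- For small localized data of the relativistic Boltzmann equation in $\mathbb R^3$, Li and Zhong [LZ] prove an $L^\infty_x$ error bound $\varepsilon|\log\varepsilon|^2+(1+t/\varepsilon)^{-1}$. They remark that it becomes $\varepsilon|\log\varepsilon|$ once the layers are removed.

**What is new.** Our hypotheses follow from those of [G] (see §8), and we improve its main theorem in four ways.

1. Smallness of the data and the low-frequency condition are removed. The limit holds on the lifespan of the fluid solution, and globally in time if $d=2$.
2. The gap and the splitting are removed. This covers the Landau–Coulomb equation.
3. For analytic collision operators, which include every model in [G], all $s\ge d/2-1$ are allowed. Together with 1 and 2, this gives the extension proposed in [CGT] for the Coulomb potential, with truncation at frequency $\varepsilon^{-1}$.
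4. The ill-prepared rate improves to $\varepsilon|\log\varepsilon|$ for $d=3$ and to $\varepsilon$ for $d\ge4$. We prove matching lower bounds in every dimension.

We do not treat the polynomially weighted spaces of [GL].

The proof does not use the spectral decomposition of $\Lambda+iv\cdot\xi$. It borrows compensating functions from [K], $L^1_\xi L^\infty_t$ norms from [DLSS, CC], and the threshold $\varepsilon|\xi|=1$ from [D]. Comparison with a given fluid solution on successive time intervals follows [GT, CGT].

## 2. Hypotheses and results

Let $\mu>0$ be a radial probability density. Let $V=L^2(\mu^{-1}dv)$, complexified, with norm $|\cdot|$. We write $f=\int e^{ix\cdot\xi}\hat f\,d\xi$, $\xi=r\omega$ with $|\omega|=1$, and $H^s=H^s_x(V)$. All collision operators, data and solutions are real.

**(H1)** $\Lambda$ is self-adjoint and nonnegative on $V$, commutes with $O(d)$, and has kernel $N=\operatorname{span}\{\mu,v_i\mu,|v|^2\mu\}$.

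Let $\Pi$ be the orthogonal projection onto $N$, and $f^\perp=\Pi^\perp f=f-\Pi f$. Let $\mathcal E$ be the form of $\Lambda$, with domain $\mathcal V$, and put
$$\|f\|_\bullet^2=|\Pi f|^2+\mathcal E(f,f).$$
A *gap* means $|f|\lesssim\|f\|_\bullet$.

Let $V^\circ$ be the Hilbert antidual of $(\mathcal V,\|\cdot\|_\bullet)$, with the pairing extending that of $V$. Let $V^\circ_\perp$ be the annihilator of $N$. For $\psi\in\mathcal V$ we set $\Lambda\psi=\mathcal E(\psi,\cdot)$. By the Riesz theorem,
$$(S,\Lambda\psi)_\circ=\langle S,\psi\rangle\qquad(S\in V^\circ_\perp).\tag{2}$$
Our test functions are $\mathcal D=\{\psi\in\mathcal V:\ \psi,v_1\psi,\dots,v_d\psi\in V\cap V^\circ\}$.

**(H2)** $N\subset\mathcal D$.

**(H3)** If $f\in\mathcal V$, $\xi\in\mathbb R^d$ and $\langle f,\psi\rangle+\mathcal E(f,\psi)+i\langle f,v\cdot\xi\,\psi\rangle=0$ for all $\psi\in\mathcal D$, then $f=0$.

Hypothesis (H2) says that $\mu$ has six moments and that the Green–Kubo viscosity and conductivity are finite. Hypothesis (H3) makes the linearized equation well posed.

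**(H4)** $Q$ and $R$ take values in $V^\circ_\perp$. The map $Q_2=Q$ is symmetric and $O(d)$-equivariant, and satisfies the case $n=2$ of
$$\|Q_n(f_1,\dots,f_n)\|_\circ\le C^n\Big(\prod_j|\Pi f_j|+\sum_i\|f_i^\perp\|_\bullet\prod_{j\ne i}|f_j|\Big).\tag{3}$$
Moreover, one of the following holds.

- **(a)** $R(\phi)=\sum_{n\ge3}Q_n(\phi,\dots,\phi)$ for small $|\phi|$, with symmetric $Q_n$ satisfying (3).
- **(b)** There is a gap, $s>d/2$, $R(0)=0$, and whenever $\varrho=\|(\phi,\psi)\|_{H^s}$ is small,
$$\|R(\phi)-R(\psi)\|_{H^sV^\circ}\le C\varrho\big(\varrho\|\phi-\psi\|_{H^s\mathcal V}+\|(\phi,\psi)\|_{H^s\mathcal V}\|\phi-\psi\|_{H^s}\big).$$

For $a\in N$ put $Aa=\Pi(v\cdot\omega\,a)$ and $\Phi a=\Pi^\perp(v\cdot\omega\,a)\in V^\circ_\perp$. Let $\mathcal F$ be the finite-dimensional span of all $\Phi a$ and, if there is no gap, of $Q(N,N)$. The last hypothesis is needed only for rates.

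**(H5)** $\mathcal F\subset\Lambda\mathcal D$.

### The limit and the layers

Let $e=(e_1,\dots,e_d)$ and $e_p$ be the normalizations of $v_i\mu$ and $|v|^2\mu$. Complete them by $e_\theta$ to an orthonormal basis of $N$. Then
$$A(\mathbf b\cdot e)=c\,(\omega\cdot\mathbf b)e_p,\quad Ae_p=c\,\omega\cdot e,\quad Ae_\theta=0,\qquad c^2=\frac{\int|v|^4\mu}{d\int|v|^2\mu}.$$
So $A$ has eigenvalues $c_0=0$ and $c_\pm=\pm c$, with projections $P_0,P_\pm$. The range of $P_\pm$ is spanned by $e_\pm(\xi)=(e_p\pm\omega\cdot e)/\sqrt2$.

Let $\Phi^*:V^\circ\to N$ be the adjoint of $\Phi$, and set
$$D=\Phi^*\Phi,\qquad \bar D=\sum_{j\in\{0,\pm\}}P_jDP_j.$$
If $Aa=c_ja$ and $\Phi a=0$, then $(v\cdot\omega-c_j)a=0$, so $a=0$. Hence $\bar D>0$. By $O(d)$-symmetry, $\bar D$ acts as a constant $\nu_1$ on $\{\mathbf b\cdot e:\mathbf b\perp\omega\}$, as $\nu_2$ on $e_\theta$, and as $\nu_3$ on $e_\pm$. Define
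$$G(t)=e^{-t(i\varepsilon^{-1}rA+r^2\bar D)},\qquad \widehat{\mathcal B(a,b)}(t)=-ir\int_0^tG(t-\tau)\Phi^*\widehat{Q(a,b)}(\tau)\,d\tau .$$

Given $f_0$, let $u_0=P_0\Pi f_0$ and $w_0=\Pi f_0-u_0$. The limit equation is
$$u=Gu_0+P_0\mathcal B(u,u).\tag{4}$$
Write $u=\mathbf u\cdot e+\theta e_\theta$. By $O(d)$-invariance, $(Q(u,u),\Phi b)_\circ$ equals $\vartheta_1(\mathbf u\cdot\omega)(\mathbf u\cdot\mathbf b)$ for $b=\mathbf b\cdot e$ with $\mathbf b\perp\omega$, and $\vartheta_2\theta\,\mathbf u\cdot\omega$ for $b=e_\theta$. Here $\vartheta_1,\vartheta_2$ are constants. Thus (4) is the NSF system
$$\partial_t\mathbf u+\vartheta_1\mathbf u\cdot\nabla\mathbf u+\nabla p=\nu_1\Delta\mathbf u,\quad \operatorname{div}\mathbf u=0,\quad \partial_t\theta+\vartheta_2\mathbf u\cdot\nabla\theta=\nu_2\Delta\theta .$$
We fix $T\in(0,\infty]$ for which (4) has a solution with
$$u\in C_b([0,T);H^s),\qquad\nabla u\in L^2(0,T;H^s).\tag{5}$$
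By the classical theory [BCD, Ch. 5], any $T$ below the maximal lifespan is allowed. So is $T=\infty$ if $d=2$ or if $u_0$ is small in $\dot H^{d/2-1}$.

The acoustic layer is $w=Gw_0$. The kinetic layer $k$ is the $N^\perp$-valued solution of
$$\partial_tk+\varepsilon^{-1}\Pi^\perp(v\cdot\nabla_xk)+\varepsilon^{-2}\Lambda k=0,\qquad k(0)=f_0^\perp.\tag{6}$$

A *solution* of (1) is a function $f\in C_tL^2_xV\cap L^2_{t,\rm loc}L^2_x\mathcal V$ with $\varepsilon|f(t,x)|\le\eta_0$, whose Fourier transform satisfies (1) against $\mathcal D$ for a.e. $\xi$. Here $\eta_0>0$ is a small constant independent of $\varepsilon$ and of the data.

**Theorem 1.** *Let $s\ge d/2-1$ and assume (H1)–(H4). Let $f_0\in H^s$ be arbitrary, let $T$ satisfy (5), and suppose that*
$$\iota_\varepsilon:=\|f_0^\varepsilon-f_0\|_{H^s}+\varepsilon\|\hat f_0^\varepsilon\|_{L^1_\xi V}\to0 .$$
*For small $\varepsilon$, equation (1) has a unique solution $f^\varepsilon$ on $[0,T)$ with datum $f_0^\varepsilon$, and*
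$$\mathrm{Err}_\varepsilon:=\sup_{0\le t<T}\|f^\varepsilon-u-w-k\|_{H^s}\to0 .$$
*The layers satisfy, for all $t_0>0$ and $\chi\in C_c^\infty(\mathbb R^d_x)$,*
$$\lim_{\varepsilon\to0}\sup_{t\ge t_0}\|\chi w\|_{H^s}=0,\qquad\lim_{\tau\to\infty}\limsup_{\varepsilon\to0}\sup_{t\ge\tau\varepsilon^2}\|k\|_{H^s}=0 .$$
*With a gap, $\|k(t)\|_{H^s}\le e^{-\lambda t/\varepsilon^2}\|f_0^\perp\|_{H^s}$ for some $\lambda>0$.*

If $s>d/2$ one may take $f_0^\varepsilon=f_0$. For every $f_0\in H^s$ one may take $f_0^\varepsilon=1_{\varepsilon|\nabla|\le1}f_0$, by Cauchy–Schwarz and density.

**Theorem 2.** *Assume in addition (H5).*

*(i) There is $\beta_\varepsilon\to0$, equal to zero if $w_0=0$, such that*
$$\mathrm{Err}_\varepsilon\le C\big(\iota_\varepsilon+\varepsilon+\|\min(1,\varepsilon|\nabla|)f_0\|_{H^s}+\beta_\varepsilon\big).$$

*(ii) Let $s>d/2$ and $0\le\sigma\le1$, with $\sigma=0$ if $d=2$. Suppose that $f_0\in H^{s+\sigma}$ and $w_0\in\dot B^{(d+1)/2}_{1,1}\cap\dot B^{s+\sigma+(d+1)/2}_{1,1}$. Then $\beta_\varepsilon\le C\varepsilon^{(1+\sigma)/2}$, with an extra factor $|\log\varepsilon|$ if $(d,\sigma)=(3,1)$.*

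The case $\sigma=0$ gives the rates of [G], now for large data. The largest admissible $\sigma$ gives, for $f^\varepsilon_0=f_0\in H^{s+1}$,
$$\mathrm{Err}_\varepsilon\le C\gamma_d(\varepsilon),\qquad\gamma_2=\varepsilon^{1/2},\quad\gamma_3=\varepsilon|\log\varepsilon|,\quad\gamma_d=\varepsilon\ \ (d\ge4).$$

**Theorem 3.** *Assume (H1)–(H5), $s>d/2$ and $f_0^\varepsilon=f_0$.*

*(i) If $f_0^\perp=0$ and $u_0\ne0$, then $\liminf\mathrm{Err}_\varepsilon/\varepsilon>0$.*

*(ii) Let $d\in\{2,3\}$ and $g_*:=(Q(e_+,e_+),\Phi e_+)_\circ\ne0$. There is a datum $f_0$, Schwartz in $x$ and with $T=\infty$, for which $\liminf\mathrm{Err}_\varepsilon/\gamma_d(\varepsilon)>0$.*

The condition $g_*\neq0$ holds for the Boltzmann, Landau, BGK and nonlinear Fokker–Planck operators (§8).

## 3. The linear problem at one frequency

**Lemma 4.** *For $f_0\in V$ and $g\in L^2_{\rm loc}\mathcal V'$, the equation $f'+iv\cdot\xi f+\Lambda f=g$, tested against $\mathcal D$, has a unique solution in $C_tV\cap L^2_{\rm loc}\mathcal V$ with datum $f_0$. It satisfies*
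$$\tfrac12\tfrac d{dt}|f|^2+\mathcal E(f,f)=\operatorname{Re}\langle g,f\rangle .$$
*The same holds with $\Pi^\perp(v\cdot\xi)\Pi^\perp$ in place of $v\cdot\xi$.*

*Proof.* Give $\mathcal V$ the inner product $(\cdot,\cdot)_1=\langle\cdot,\cdot\rangle+\mathcal E$. Define a symmetric operator $\mathsf T$ on $\mathcal D$ by $(\mathsf T\psi,\cdot)_1=\langle v\cdot\xi\,\psi,\cdot\rangle$. By (H3) at $0$ and $\pm\xi$, the domain $\mathcal D$ is dense and $1\pm i\mathsf T$ have dense range. So $\mathsf T^*$ is self-adjoint.

The weak realization $B$ of $\Lambda+iv\cdot\xi$ in $V$ is characterized by $((1+i\mathsf T^*)f,\cdot)_1=\langle f+Bf,\cdot\rangle$. Hence $1+B$ is onto and $\operatorname{Re}\langle Bf,f\rangle=\mathcal E(f,f)$. The Lumer–Phillips theorem gives existence and the identity for regular data, and the identity extends both by density. If $f$ is a weak solution with zero data, then $\int_0^tf$ is a classical one, so $f=0$.

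The last statement concerns a bounded skew-adjoint perturbation of $B$. ∎

By uniqueness and weak compactness, the solution depends weakly continuously on $(\xi,f_0,g)$. In particular it is measurable in $\xi$.

Now let $S\in L^2_tV^\circ_\perp$ on an arbitrary time interval starting at $0$, and let
$$f'+i\varepsilon^{-1}v\cdot\xi f+\varepsilon^{-2}\Lambda f=\varepsilon^{-1}S,\qquad f(0)=f_0.\tag{7}$$
Put $m=\Pi f$, $h=f^\perp$ and $\mathfrak d=|f_0|+\|S\|_{L^2V^\circ}$. Let $k$ solve (6) at frequency $\xi$, and let
$$n(t)=G(t)\Pi f_0-ir\int_0^tG(t-\tau)\Phi^*S\,d\tau .$$
By Young's inequality, any solution of $x'+(i\varepsilon^{-1}rA+r^2\bar D)x=r\varphi$ in $N$ satisfies
$$\|x\|_{L^\infty}+r\|x\|_{L^2}\le C\big(|x(0)|+r^{2/p-1}\|\varphi\|_{L^p}\big),\qquad1\le p\le2.\tag{8}$$

**Lemma 5.** *The following hold for every $\delta>0$, and for $\delta=0$ under (H5). The constants are independent of $\varepsilon$, $\xi$ and the interval, and only $C_\delta$ depends on $\delta$.*

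*(a) $\|f\|_{L^\infty V}+\varepsilon^{-1}\|h\|_{L^2\bullet}+\frac r{1+\varepsilon r}\|m\|_{L^2}\le C\mathfrak d$.*

*(b) If $\varepsilon r\le1$, then $\|m-n\|_{L^\infty}+r\|m-n\|_{L^2}\le(C\delta+C_\delta\varepsilon r)\mathfrak d$.*

*(c) If $\varepsilon r\le1$ and $S$ takes values in $\operatorname{span}Q(N,N)$, then*
$$\|h-k\|_{L^\infty V}\le(C\delta+C_\delta\varepsilon r)\mathfrak d+C_\delta\big(\varepsilon\|S\|_{L^\infty V^\circ}+\varepsilon^2\|S'\|_{L^2V^\circ}\big).$$

*Proof.* Since $\langle S,f\rangle=\langle S,h\rangle$, the energy identity bounds the first two terms of (a).

By (2) and the density of $\mathcal D$, the space $\Lambda\mathcal D$ is dense in $V^\circ_\perp$. Choose a linear map $J:\mathcal F\to\mathcal D\cap N^\perp$ with $\|\Lambda J\phi-\phi\|_\circ\le\delta\|\phi\|_\circ$. Define $j,z\in N$ by
$$\langle j,b\rangle=\langle h,\Phi b\rangle,\qquad\langle z,b\rangle=\langle h,J\Phi b\rangle\qquad(b\in N).$$
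Then $|j|\le C\min(|h|,\|h\|_\bullet)$, and likewise for $z$ with $C_\delta$. Testing (7) with $b$ and with $J\Phi b$, and using (2), gives
$$\varepsilon m'+irAm=-irj,\qquad\varepsilon z'+irDm+\varepsilon^{-1}j=\Phi^*S+\mathsf e.\tag{9}$$
Here and below, $\mathsf e$ denotes a term with
$$|\mathsf e|\le C\delta\big(r|m|+\varepsilon^{-1}\|h\|_\bullet+\|S\|_\circ\big)+C_\delta r\|h\|_\bullet .$$

Let $K=\sum_{l\ne l'}P_lDP_{l'}/(i(c_l-c_{l'}))$, so that $i[A,K]=D-\bar D$. By (9), $y=Km-iz$ satisfies
$$\varepsilon y'+irAy+r\bar Dm=i\varepsilon^{-1}j-i\Phi^*S+\mathsf e,\tag{10}$$
where $rAz-irKj$ has been absorbed into $\mathsf e$.

(a) Since $A$ is Hermitian, (9) and (10) give
$$\varepsilon\tfrac d{dt}\operatorname{Re}\langle y,m\rangle+r\langle\bar Dm,m\rangle=\operatorname{Re}\langle i\varepsilon^{-1}j-i\Phi^*S+\mathsf e,m\rangle-\operatorname{Re}\langle y,irj\rangle .$$
Fix $\delta$ so small that $\bar D$ absorbs $C\delta r|m|^2$. Multiply by $r$ and integrate over a finite interval:
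$$r^2\|m\|_{L^2}^2\lesssim(1+\varepsilon r)\mathfrak d\,r\|m\|_{L^2}+(\varepsilon r+\varepsilon^2r^2)\mathfrak d^2 .$$
This proves (a).

(b) By (9) and (10), $x=m+\varepsilon ry-n$ solves the equation in (8) with $x(0)=\varepsilon ry(0)$ and $\varphi=\mathsf e+\varepsilon r^2\bar Dy$. By (a),
$$\|y\|_{L^\infty}+r\|y\|_{L^2}\le C_\delta\mathfrak d,\qquad\|\mathsf e\|_{L^2}\le(C\delta+C_\delta\varepsilon r)\mathfrak d.$$
Now apply (8) with $p=2$.

(c) The function $h-k$ solves (6) with zero datum and source $\varepsilon^{-1}\Sigma$, where $\Sigma=S-ir\Phi m$. By (a) and (9), $\varepsilon\|m'\|_{L^2}\lesssim\mathfrak d$. Therefore $\|\Sigma\|_{L^2}\lesssim\mathfrak d$ and
$$\varepsilon\|\Sigma\|_{L^\infty}+\varepsilon^2\|\Sigma'\|_{L^2}\lesssim\varepsilon r\mathfrak d+\varepsilon\|S\|_{L^\infty}+\varepsilon^2\|S'\|_{L^2}.$$
With a gap, $\frac d{dt}|h-k|^2+\lambda\varepsilon^{-2}|h-k|^2\le\|\Sigma\|_\circ^2$, so $|h-k|\lesssim\varepsilon\|\Sigma\|_{L^\infty}$.

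Without a gap, $\Sigma$ takes values in $\mathcal F$. Then $h-k-\varepsilon J\Sigma$ solves (6) with datum $-\varepsilon J\Sigma(0)$ and source
$$\varepsilon^{-1}\big[(\Sigma-\Lambda J\Sigma)-\varepsilon^2J\Sigma'-i\varepsilon r\,\Pi^\perp(v\cdot\omega\,J\Sigma)\big].$$
The energy estimate gives (c). ∎

## 4. Nonlinear estimates

For nonnegative functions of $\xi$ put
$$|a|_s=\|\langle\xi\rangle^sa\|_{L^2},\qquad|a|_W=\varepsilon\|a\|_{L^1},\qquad a\circledast b=(r^{-1/2}a)*(r^{-1/2}b).$$
In convolutions we write $\xi=\eta+\zeta$.

**Lemma 6.** *For $s\ge d/2-1$,*
$$|\varepsilon a*b|_W=|a|_W|b|_W,\qquad|\varepsilon a*b|_s\lesssim|a|_s|b|_W+|a|_W|b|_s,$$
$$|a\circledast b|_s\lesssim|a|_s|b|_s,\qquad|a\circledast b|_W\lesssim|a|_s|b|_W+|a|_W|b|_s.$$

*Proof.* The first line is Young's inequality. For the second, it suffices by symmetry to consider $|\zeta|\le|\eta|$. There $\langle\xi\rangle^s\lesssim\langle\eta\rangle^s$ and $3|\eta|\ge|\xi|+|\zeta|$. The kernel acting on $a$ is $\mathsf k(\xi,\eta)=(|\eta||\zeta|)^{-1/2}b(\zeta)1_{|\zeta|\le|\eta|}$. For $p\in\{0,\frac12\}$, Cauchy–Schwarz gives
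$$\int\mathsf k\,|\xi|^{-p}d\xi\le\frac{|b|_s}{|\eta|^{1/2}}\Big(\int_{|\zeta|\le|\eta|}\frac{|\zeta|^{1-d}d\zeta}{|\eta+\zeta|^{2p}}\Big)^{1/2}\lesssim|b|_s|\eta|^{-p},$$
$$\int\mathsf k\,|\eta|^{-1/2}d\eta\lesssim|b|_s\Big(\int\frac{|\zeta|^{1-d}d\zeta}{(|\xi|+|\zeta|)^2}\Big)^{1/2}\lesssim|b|_s|\xi|^{-1/2}.$$
The case $p=0$ is the $L^1$ bound. Schur's test gives the $L^2$ bound. ∎

Call $\ell_f=1_{\varepsilon|\nabla|\le1}\Pi f$ the *fluid part* of $f$. On a given time interval define the following functions of $\xi$, where $b$ is $N$-valued:
$$X[f]=\|\hat f\|_{L^\infty_tV}+r\|\hat\ell_f\|_{L^2_t}+\varepsilon^{-1}\|\hat f-\hat\ell_f\|_{L^2_t\bullet},\qquad Y[S]=\|\hat S\|_{L^2_tV^\circ},$$
$$E[b]=\|\hat b\|_{L^\infty_t}+r\|\hat b\|_{L^2_t},\qquad Z[b]=r^{1/2}\|\hat b\|_{L^4_t}\le E[b].$$
Set $\|f\|_s=|X[f]|_s$ and $\|f\|_W=|X[f]|_W$. Let $\mathcal S(f_0,S)$ be the function solving (7) at each frequency. Lemma 5(a) and Hölder's inequality give
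$$X[\mathcal S(f_0,S)]\lesssim|\hat f_0|+Y[S],\qquad Y[Q(a,b)]\lesssim Z[a]\circledast Z[b]\tag{11}$$
for $N$-valued $a,b$.

**Lemma 7.** *Let $\mathcal Rf=\mathcal N(f)-Q(\ell_f,\ell_f)$ and $M\ge1$. Suppose that $\|f\|_s,\|g\|_s\le M$ and $\|f\|_W,\|g\|_W\le\varrho\le\eta_0$. For $\varepsilon\le\varepsilon_0(M)$,*
$$|Y[\mathcal Rf-\mathcal Rg]|_s\le C_M\big((\varrho+\varepsilon)\|f-g\|_s+\|f-g\|_W\big),$$
$$|Y[\mathcal Rf-\mathcal Rg]|_W\le C_M\big(\varrho\|f-g\|_W+\varepsilon^2\|f-g\|_s\big).$$

*Proof.* We have $\mathcal Rf=Q(f+\ell_f,f-\ell_f)+\varepsilon^{-2}R(\varepsilon f)$. By (3), $Y[Q(g,f-\ell_f)]\lesssim\varepsilon X[g]*X[f]$. So Lemma 6 handles the first term.

*Case (a).* Apply (3) in Fourier variables. If all factors are fluid parts, put the first two in $L^4_t$. Every other term contains a factor bounded in $L^2_t$ by $\varepsilon X[f_i]$. Put the remaining factors in $L^\infty_t$. With $X_i=X[f_i]$ we get
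$$Y[\varepsilon^{n-2}Q_n(f_1,\dots,f_n)]\le C^n(X_1\circledast X_2+\varepsilon X_1*X_2)*(\varepsilon X_3)*\dots*(\varepsilon X_n).$$
The difference of the $n$-th terms is a sum of $n$ such expressions, with $f_n=f-g$ and the other entries in $\{f,g\}$. By Lemma 6, its $s$-norm is at most $C^nM^2\varrho^{n-3}(\varrho\|f-g\|_s+\|f-g\|_W)$. Its $W$-norm is at most $C^nM\varrho^{n-2}\|f-g\|_W$. Both bounds are summable over $n\ge3$ if $\eta_0$ is small.

*Case (b).* Here $|\cdot|_W\lesssim\varepsilon|\cdot|_s$, so it suffices to bound the $s$-norm by $C\varepsilon M^2\|f-g\|_s$. Take a smooth partition of unity $(\chi_z)_{z\in\mathbb Z^d}$ by translates, and translated cutoffs $\tilde\chi_z$ equal to $1$ on $\operatorname{supp}\chi_z$. Recall that $\|\phi\|_{H^s}^2\approx\sum_z\|\chi_z\phi\|_{H^s}^2$ for Hilbert-valued functions. By locality, $\chi_zR(\varepsilon f)=\chi_zR(\varepsilon\tilde\chi_zf)$. So (H4b) bounds the $s$-norm by finitely many terms
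$$C\varepsilon\,\Big\|\,\|\tilde\chi_zf_1\|_{H^s}\|\tilde\chi_zf_2\|_{H^s}\|\tilde\chi_zf_3\|_{H^s\mathcal V}\Big\|_{L^2_t\ell^2_z},$$
where one $f_i$ is $f-g$ and the others lie in $\{f,g\}$.

Split each $f_i$ into its fluid part and the rest. The following norms are $O(\|f_i\|_s)$:

- for both parts, the local $H^s$ norms in $L^\infty_t\ell^2_z$;
- for the rest, the local $H^s\mathcal V$ norms in $L^2_t\ell^2_z$, by the gap;
- for the fluid part, the local $H^s$ norms in $L^4_t\ell^\infty_z$.

The last bound follows from
$$\|\tilde\chi_z\ell\|_{H^s}\lesssim\|\hat\ell\|_{L^1(r\le1)}+\|1_{|\nabla|>1}\ell\|_{H^s}\lesssim\||\nabla|^{1/2}\ell\|_{H^s}.$$
On fluid parts the $V$ and $\mathcal V$ norms agree. Hölder's inequality now concludes. ∎

## 5. The approximate solution

From now on constants may depend on $f_0$ and $u$. Put
$$U=u+w,\qquad\alpha=|\hat f_0|+Y[Q(u,u)],\qquad q_\varepsilon=\min(1,\varepsilon r).$$
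The function $\alpha$ does not depend on $\varepsilon$. Lemma 6 gives $\|Q(u,u)\|_{H^sV^\circ}\lesssim\|u\|_{H^s}\|\nabla u\|_{H^s}$, so $|\alpha|_s<\infty$. By (4) and (8),
$$E[u]+E[w]\lesssim\alpha,\qquad\|\partial_t\hat u\|_{L^2_t}\lesssim r\alpha,\qquad\|\partial_t\hat w\|_{L^2_t}\lesssim(r+\varepsilon^{-1})\alpha.\tag{12}$$
The modulus $|\hat w|=e^{-\nu_3tr^2}|\hat w_0|$ does not depend on $\varepsilon$ either. By dominated convergence, for every $\rho>0$ there is therefore a finite partition of $[0,T)$, independent of $\varepsilon$, such that
$$|Z[u]|_s+|Z[w]|_s\le\rho\quad\text{on each interval}.\tag{13}$$

For every bounded subadditive weight $q\ge0$ we have, with $C$ independent of $q$,
$$|q\alpha|_s\le C\,|q|\hat f_0||_s.\tag{14}$$
Indeed, on an interval of (13) starting at $t_0$,
$$|qY[Q(u,u)]|_s\lesssim|(qZ[u])\circledast Z[u]|_s\lesssim\rho\,|qE[u]|_s,\qquad E[u]\lesssim|\hat u(t_0)|+Y[Q(u,u)].$$
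Take $\rho$ small, absorb, and iterate over the intervals.

Define $\beta_\varepsilon=|E[\mathcal B(2u+w,w)]|_s$. We show in §7 that $\beta_\varepsilon\to0$.

**Proposition 8.** *Let $f^\sharp=\mathcal S(f_0,Q(U,U))$ and $\tilde\alpha=\alpha+\alpha\circledast\alpha$. Then $X[f^\sharp]\lesssim\tilde\alpha$. With $\delta$ as in Lemma 5,*
$$\kappa_\varepsilon:=|E[\ell_{f^\sharp}-U]|_s+\sup_t\|f^\sharp-U-k\|_{H^s}\le C\delta+C_\delta|q_\varepsilon|\hat f_0||_s+2\beta_\varepsilon .$$

*Proof.* The first claim is (11). By (14) and subadditivity, the $s$-norms of $q_\varepsilon\tilde\alpha$ and $\alpha\circledast(q_\varepsilon\alpha)$ are $O(|q_\varepsilon|\hat f_0||_s)$.

A subscript $<$ will denote restriction to frequencies $\varepsilon r\le1$. If $\varepsilon|\eta|,\varepsilon|\zeta|\le1$, then $\varepsilon\le(q_\varepsilon(\eta)+q_\varepsilon(\zeta))(|\eta||\zeta|)^{-1/2}$. Together with (11), this gives, for $b=u$ and $b=U$,
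$$\varepsilon\,\alpha_<*\alpha_<+Y[Q(b,b)-Q(b_<,b_<)]\lesssim\alpha\circledast(q_\varepsilon\alpha).\tag{15}$$

*Step 1: the kinetic part.* We estimate $f^\sharp-\ell_{f^\sharp}-k$ in $L^\infty_tV$ at each frequency. For $\varepsilon r>1$ it is $O(q_\varepsilon\tilde\alpha)$. For $\varepsilon r\le1$, (11) and (15) allow us to replace the source by $S=Q(U_<,U_<)$. By (12),
$$\varepsilon\|\hat S\|_{L^\infty}+\varepsilon^2\|\partial_t\hat S\|_{L^2}\lesssim\varepsilon\,\alpha_<*\alpha_<.$$
Lemma 5(c) and (15) give the required bound.

*Step 2: the fluid part.* Let $n=G\Pi f_0+\mathcal B(U,U)$. Lemma 5(b) for $\varepsilon r\le1$, and (8) for $\varepsilon r>1$, give
$$E[\ell_{f^\sharp}-n]\le(C\delta+C_\delta q_\varepsilon)\tilde\alpha.\tag{16}$$
By (4), $n-U=(P_++P_-)\mathcal B(u,u)+\mathcal B(2u+w,w)$. In view of (15), it remains to prove
$$E[P_\pm\mathcal B(u_<,u_<)]\lesssim\varepsilon\,\alpha_<*\alpha_< .$$

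The Fourier transform $x$ of this term solves $x'+\lambda x=r\varphi$ with $x(0)=0$, where
$$\lambda=\pm icr/\varepsilon+\nu_3r^2,\qquad\varphi=-iP_\pm\Phi^*\widehat{Q(u_<,u_<)}.$$
Apply (8) to $x-r\varphi/\lambda$ and use $|r/\lambda|\le\varepsilon/c$. For any splitting $\varphi'=\varphi_1+\varphi_2$ we get
$$\|x\|_{L^\infty}+r\|x\|_{L^2}\lesssim\varepsilon\big(\|\varphi\|_{L^\infty}+r\|\varphi\|_{L^2}+\|\varphi_1\|_{L^1}+r^{-1}\|\varphi_2\|_{L^2}\big).$$
The first two terms in the bracket are $O(\alpha_<*\alpha_<)$, by (12) and $r\le|\eta|+|\zeta|$.

The derivative $\varphi'$ is an integral of terms bilinear in $\partial_t\hat u(\eta)$ and $\hat u(\zeta)$. Let $\varphi_1$ be the part where $|\eta|\le2|\zeta|$. By (12), its integrand is $O(|\eta||\zeta|^{-1}\alpha(\eta)\alpha(\zeta))$ in $L^1_t$. On the rest, $|\eta|\le2r$ and the integrand is $O(|\eta|\alpha(\eta)\alpha(\zeta))$ in $L^2_t$. So the last two terms are also $O(\alpha_<*\alpha_<)$. ∎

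Letting $\varepsilon\to0$ and then $\delta\to0$ shows that $\kappa_\varepsilon\to0$.

## 6. Proof of Theorems 1 and 2(i)

**Existence and convergence.** Fix $M$ with $\|f^\sharp\|_s\le M-1$ for all $\varepsilon$. The numbers $\Theta\ge1$ and $\rho\le\min(1,\eta_0)$ will be chosen depending only on $M$. Take $\varepsilon$ so small that $\varepsilon,\kappa_\varepsilon\le\rho$.

Work on one interval of (13), starting at $t_0$, with datum $f_{t_0}$. Put
$$\Delta_0=\|f_{t_0}-f^\sharp(t_0)\|_{H^s}+\varepsilon\|\hat f_{t_0}\|_{L^1},\qquad\Delta(f)=\|f-f^\sharp\|_s+\Theta\|f\|_W .$$
Let $\mathcal K$ be the set of real $f$ with $\Delta(f)\le\rho$ and with $\hat f$ continuous in time for a.e. $\xi$. It is complete for $\|\cdot\|_s+\Theta\|\cdot\|_W$. Since $X[f^\sharp]\lesssim\tilde\alpha$, it contains $1_{|\nabla|\le L}f^\sharp$ for a fixed large $L$ and all small $\varepsilon$.

For $f\in\mathcal K$,
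$$|Z[\ell_f-U]|_s\le\|f-f^\sharp\|_s+\kappa_\varepsilon,\qquad|Z[\ell_f]|_s\le3\rho.$$
Let $\mathcal Tf=\mathcal S(f_{t_0},\mathcal N(f))$, and note that
$$\mathcal N(f)-Q(U,U)=Q(\ell_f+U,\ell_f-U)+\mathcal Rf.$$
By (11) and Lemmas 6 and 7, there is $C_1=C_1(M)\ge1$ such that, for $f,g\in\mathcal K$,
$$\begin{aligned}
\|\mathcal Tf-f^\sharp\|_s&\le C_1\big(\Delta_0+\rho\|f-f^\sharp\|_s+\rho\kappa_\varepsilon+\|f\|_W+\varepsilon\big),\\
\|\mathcal Tf\|_W&\le C_1\big(\Delta_0+\rho\|f\|_W+\varepsilon^2\big),\\
\|\mathcal Tf-\mathcal Tg\|_s&\le C_1\big(\rho\|f-g\|_s+\|f-g\|_W\big),\\
\|\mathcal Tf-\mathcal Tg\|_W&\le C_1\rho\big(\|f-g\|_s+\|f-g\|_W\big).
\end{aligned}$$
In the first two lines Lemma 7 is used with $g=0$ and $\varrho=\|f\|_W$.

Choose $\Theta=4C_1$, and then any $\rho$ with $C_1\rho(1+\Theta)\le1/4$. Then $\mathcal T$ is a $\frac12$-contraction and
$$\Delta(\mathcal Tf)\le\tfrac12\Delta(f)+C_2(\Delta_0+\rho\kappa_\varepsilon+\varepsilon),\qquad C_2=C_2(M).$$
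If $\Delta_0\to0$, then $\mathcal T$ preserves $\mathcal K$ for small $\varepsilon$. Its fixed point satisfies
$$\Delta(f)\le2C_2(\Delta_0+\rho\kappa_\varepsilon+\varepsilon).\tag{17}$$
It is a solution, because $\varepsilon|f(t,x)|\le\|f\|_W\le\eta_0$.

On the first interval $\Delta_0=\iota_\varepsilon$. On each later one, $\Delta_0$ is at most the preceding $\Delta(f)$. The number of intervals is independent of $\varepsilon$. We thus obtain $f^\varepsilon$ on $[0,T)$, with
$$\mathrm{Err}_\varepsilon\le C(\iota_\varepsilon+\kappa_\varepsilon+\varepsilon).$$
Proposition 8 gives $\mathrm{Err}_\varepsilon\to0$. With $\delta=0$ it gives Theorem 2(i).

**Uniqueness.** Let $g$ be another solution and $\phi=f^\varepsilon-g$. Pointwise in $(t,x)$,
$$\|\mathcal N(f^\varepsilon)-\mathcal N(g)\|_\circ\lesssim\eta_0\varepsilon^{-1}\|\phi\|_\bullet+\|f^\varepsilon\|_\bullet|\phi|.$$
This follows from (3) and $\|g\|_\bullet\le\|f^\varepsilon\|_\bullet+\|\phi\|_\bullet$. In case (b), one also applies (H4b) to functions $\chi(x)\psi(v)$ and uses Sobolev embedding.

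For small $\eta_0$, the dissipation in the energy identity absorbs the contribution of $\|\phi^\perp\|_\bullet$. Hence
$$\tfrac d{dt}\|\phi\|_{L^2V}^2\lesssim\big(\varepsilon^{-2}+\|f^\varepsilon\|^2_{L^\infty_x\bullet}\big)\|\phi\|_{L^2V}^2 .$$
The coefficient is locally integrable since $\|f^\varepsilon\|_W<\infty$. So $\phi=0$.

**The kinetic layer.** The energy identity shows that $|\hat k|$ is nonincreasing, and gives exponential decay when there is a gap.

In general, fix $\xi$. The function $\tau\mapsto\hat k(\varepsilon^2\tau,\xi)$ solves the last problem of Lemma 4 at frequency $\varepsilon\xi$. It therefore converges weakly in $L^2_{\rm loc}\mathcal V$ to $e^{-\tau\Lambda}\hat f_0^\perp$. The energy identity and lower semicontinuity of $\int\mathcal E$ give
$$\limsup_{\varepsilon\to0}|\hat k(\varepsilon^2\tau,\xi)|\le|e^{-\tau\Lambda}\hat f_0^\perp(\xi)|.$$
The right side tends to $0$ as $\tau\to\infty$, by the spectral theorem. Dominated convergence proves the claim on $k$. The claim on $w$ is proved in §7. ∎

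**The torus.** Under (H4a), Theorems 1 and 2(i) also hold on $\mathbb T^d$ if $w_0=0$ and $\Pi f_0^\varepsilon$ has zero mean. Indeed, (9) preserves the zero mean. Lemma 6 passes to sequences vanishing at $0$ by extending them to step functions on unit cubes. The rest of the proof is unchanged, and §7 is not needed.

## 7. Acoustic interactions and optimality

Let $w_j=\dot\Delta_jw$ be the Littlewood–Paley blocks of $w$. Put
$$\phi(t)=\min\big(1,(\varepsilon/t)^{(d-1)/2}\big),\qquad a_j=2^{j(d+1)/2}\|\dot\Delta_jw_0\|_{L^1}.$$
The wave dispersive estimate and the heat estimate on annuli [BCD, Ch. 8 and Lemma 2.4] give
$$\|w_j(t)\|_{L^\infty}\lesssim a_j\phi(t)e^{-c'4^jt}\qquad(t\ge\varepsilon).\tag{18}$$
Write $b=2u+w$, so that $E[b]\lesssim\alpha$.

**Proof that $\beta_\varepsilon\to0$.** By (8), (11) and Lemma 6, $|E[\mathcal B(b,w)]|_s\lesssim|E[b]|_s\|w_0\|_{H^s}$. Up to an error that is small uniformly in $\varepsilon$, we may thus truncate $b$ to a fixed frequency ball and assume $\hat w_0\in C_c^\infty(\mathbb R^d\setminus\{0\})$.

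Then $w$ and each of its $x$-derivatives are $O(\phi(t)e^{-c''t})$ in $L^\infty_x$. Hence
$$|E[\mathcal B(b,w)]|_s\lesssim\|b\|_{L^\infty L^2}\|w\|_{L^2L^\infty}\to0.$$
The same approximation proves the statement on $\chi w$ in Theorem 1.

**Proof of Theorem 2(ii).** Apply (14) with $q=\min(L,r^\sigma)$ and let $L\to\infty$. This gives $|\alpha|_{s+\sigma}<\infty$.

By (8) with $p=2/(1+\sigma)$, the part of the source with $t\le\varepsilon$ contributes at most $C\varepsilon^{(1+\sigma)/2}|\alpha*\alpha|_{s+\sigma}$. This norm is finite since $s>d/2$.

For $t\ge\varepsilon$, set $\Omega(L)=L\int_0^{L^{-2}}\phi\,dt$. Since $\phi$ is nonincreasing,
$$L^{-1}\phi(L^{-2})+L\int_0^\infty\phi\,e^{-c'L^2t}dt\lesssim\Omega(L).$$
Direct integration gives $\Omega(L)\lesssim\Gamma_\varepsilon\langle L\rangle^\sigma$, where $\Gamma_\varepsilon$ is the rate claimed for $\beta_\varepsilon$:

- if $\sigma<1$, use $\phi\le(\varepsilon/t)^{(1+\sigma)/2}$;
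- if $\sigma=1$ and $d\ge4$, use $\int_0^\infty\phi\lesssim\varepsilon$;
- if $\sigma=1$ and $d=3$, use $\Omega(L)\le\varepsilon L\big(1+\log_+\frac1{\varepsilon L^2}\big)$.

Fix $j$. Split $b$ into its frequencies $r\le2^{j+3}$ and the pieces $b_l$ with $2^l<r\le2^{l+1}$, $l\ge j+3$. The product of the first piece with $w_j$ has frequency $O(2^j)$. By (8) with $p=1$, it contributes at most
$$C\langle2^j\rangle^s2^j\|b\|_{L^\infty L^2}\|w_j\|_{L^1(\varepsilon,\infty;L^\infty)}\lesssim a_j\langle2^j\rangle^s\Omega(2^j).$$

The product of $b_l$ with $w_j$ has frequency comparable to $2^l$. Use (8) with $p=1$ for $t\le4^{-l}$ and with $p=2$ afterwards. The contribution is at most
$$Ca_j\langle2^l\rangle^s\big(\Omega(2^l)\|b_l\|_{L^\infty L^2}+\phi(4^{-l})\|b_l\|_{L^2L^2}\big)\lesssim a_j\langle2^l\rangle^s\Omega(2^l)\|\alpha\|_{L^2(2^l<r\le2^{l+1})}.$$
These terms are almost orthogonal in $l$. Summing in $\ell^2_l$ and then in $\ell^1_j$ gives
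$$\beta_\varepsilon\lesssim\Gamma_\varepsilon\Big(1+\sum_ja_j\langle2^j\rangle^{s+\sigma}\Big).\qquad∎$$

**Proof of Theorem 3(i).** Here $k=0$, so $\|(f^\varepsilon)^\perp\|_{L^\infty H^s}\le\mathrm{Err}_\varepsilon$. Suppose this is $o(\varepsilon)$ along a sequence. By (9), $\partial_tP_0m=-i\varepsilon^{-1}rP_0j$ then tends to $0$ in $L^2$ on bounded frequency sets. Since $P_0\Pi f^\varepsilon\to u$, the solution $u$ is stationary. The NSF energy identity forces $u_0=0$, a contradiction. ∎

**Proof of Theorem 3(ii).** Fix a unit vector $\xi_0$ and a smooth $\chi\ge0$ supported in $B(\xi_0,\frac1{10})$, with $\chi(\xi_0)>0$. Define the real Schwartz datum
$$\hat f_0=\varsigma\big(\chi(\xi)e_+(\xi)+\chi(-\xi)e_-(\xi)\big),\qquad0<\varsigma\ll1 .$$
Then $u=k=0$ and $w=\varsigma w_*$, with $w_*$ independent of $\varsigma$.

In §6 we can take $M$ independent of $\varsigma$, a single time interval, and $\rho=C\varsigma$. By Proposition 8 and Theorem 2(ii), $\kappa_\varepsilon\le C\varsigma^2\gamma_d(\varepsilon)+O(\varepsilon)$. So (16) and (17) yield
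$$\mathrm{Err}_\varepsilon\ge\varsigma^2\|\mathcal B(w_*,w_*)(1)\|_{H^s}-C\varsigma^3\gamma_d(\varepsilon)-O(\varepsilon),\tag{19}$$
with $C$ independent of $\varsigma$.

For $\xi$ near $2\xi_0$, only two $e_+$ waves interact. The $e_+(\xi)$-component of $\widehat{\mathcal B(w_*,w_*)}(1,\xi)$ has modulus $r|\int_0^1I(t)\,dt|$, where
$$I(t)=\int e^{-ict\Psi/\varepsilon}\,\mathsf a\,d\eta,\qquad\Psi=|\eta|+|\zeta|-r,$$
$$\mathsf a=e^{-\nu_3[(1-t)r^2+t|\eta|^2+t|\zeta|^2]}\chi(\eta)\chi(\zeta)\,\big(Q(e_+(\eta),e_+(\zeta)),\Phi e_+(\xi)\big)_\circ .$$

Write $\eta=y\omega+\eta'$ with $\eta'\perp\omega$. On the support of $\mathsf a$, the variable $y$ stays in a compact subset of $(0,r)$. For fixed $y$, the only critical point of $\Psi$ is $\eta'=0$. There $\Psi=0$, the Hessian is $(y^{-1}+(r-y)^{-1})\mathrm{Id}$, and $\mathsf a/g_*\ge0$.

Stationary phase in $\eta'$, followed by integration in $y$, gives for $\varepsilon\le t\le1$
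$$I(t)=g_*e^{-i\pi(d-1)/4}(\varepsilon/t)^{(d-1)/2}\mathsf a_0(t,\xi)+O\big((\varepsilon/t)^{(d+1)/2}\big).$$
Here $\mathsf a_0$ is bounded below by a positive constant, uniformly for $t\in[0,1]$ and $\xi$ in a small ball around $2\xi_0$.

The remainder and the times $t\le\varepsilon$ contribute $O(\varepsilon)$ to $\int_0^1I$. On the other hand, $\int_\varepsilon^1(\varepsilon/t)^{(d-1)/2}dt\approx\gamma_d(\varepsilon)\gg\varepsilon$. Hence $\|\mathcal B(w_*,w_*)(1)\|_{H^s}\gtrsim\gamma_d(\varepsilon)$. Fixing $\varsigma$ small in (19) finishes the proof. ∎

## 8. Verification of the hypotheses

**The framework of [G].** Its assumptions (L1)–(L4), (B1)–(B3) and (N1)–(N3) imply (H1)–(H5), with (H4b).

- (L1)–(L3) give (H1) and a gap, so $V\subset V^\circ$. The dissipation norm of [G] is at most $C\|\cdot\|_\bullet$.
- (L4) provides a splitting $-\Lambda=\mathsf B+\mathsf A$ and spaces $V_2\subset V_1\subset V_0=V$. Here $\mathsf A:V_j\to V_{j+1}$ and $v:V_{j+1}\to V_j$ are bounded, and $\mathsf B$ is invertible on each $V_j$. If $\Lambda\psi=\phi$, then $\psi=-\mathsf B^{-1}(\phi+\mathsf A\psi)$. This gives $N\subset V_2$, and then $\Lambda^{-1}\Phi N\subset V_1$. So (H2) and (H5) hold.
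- The resolvent bound in (L4) shows that $z+\Lambda+iv\cdot\xi$ has dense range for large $z$, hence for $z=1$ by accretivity. This gives (H3).
- With a gap, any bound $\|Q_n\|_\circ\le C^n\sum_i\|f_i\|_\bullet\prod_{j\ne i}|f_j|$ implies (3), on splitting $f_j=\Pi f_j+f_j^\perp$. So (B1)–(B3) give the conditions on $Q$.
- (N2)–(N3) are bounds, uniform in $\varepsilon$, on the Taylor remainder $\varepsilon^{-3}R(\varepsilon f)$. They are used in [G] on a ball $\|f\|_{H^s}\le\delta$. Taking $\varepsilon=\varrho/\delta$ gives (H4b).

**Models at critical regularity.** The fourth point shows that (H4a) holds for the bilinear models of [GL]. It also holds for multilinear remainders satisfying (N') of [G], in particular for the Boltzmann–Fermi–Dirac operator as treated in [G, §5].

In the remaining examples $\mu$ is the standard Maxwellian. For BGK, the local Maxwellian of $\mu+\phi$ is a $V$-valued holomorphic function of $\Pi\phi$ near $0$. The nonlinear Fokker–Planck operator is
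$$T_\phi\Delta_v(\mu+\phi)+\nabla_v\cdot\big((v-U_\phi)(\mu+\phi)\big).$$
Its temperature $T_\phi$ and velocity $U_\phi$ are holomorphic in $\Pi\phi$, and $\Delta_v,\nabla_v:\mathcal V\to V^\circ$ are bounded. In both cases Cauchy's estimates and polarization give (H4a).

**The condition $g_*\ne0$.** For the Boltzmann, Landau, BGK and nonlinear Fokker–Planck operators, $\mathcal C[\mu e^{\tau a/\mu}]=0$ for real $a\in N$ and small $\tau$. The coefficient of $\tau^2$ gives the classical identity [BGL]
$$Q(a,a)=\tfrac12\Lambda(a^2/\mu).\tag{20}$$
Here $c^2=(d+2)/d$ and $\Phi e_+=(v\cdot\omega-c)e_+$. By (2),
$$g_*=2^{-5/2}\int\Big(v_1+\frac{|v|^2}{dc}\Big)^3(v_1-c)\,\mu\,dv=2^{-3/2}\,\frac{d+1}d\neq0 .$$

**The Landau–Coulomb operator.** Here $d=3$, $R=0$, and there is no gap. We use the following known facts [Gu, SG, W]. Hypothesis (H1) holds, with $C_c^\infty$ a form core. If $g=\mu^{-1/2}f$ and $P_v$ is the projection onto $v$, then
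$$\|f\|_\bullet\approx\|\langle v\rangle^{-1/2}g\|_2+\|\langle v\rangle^{-3/2}P_v\nabla g\|_2+\|\langle v\rangle^{-1/2}(I-P_v)\nabla g\|_2 .$$
For some $p>0$,
$$\|Q(f_1,f_2)\|_\circ\lesssim|\mu^pf_1|\,\|f_2\|_\bullet+\|f_1\|_\bullet\,|\mu^pf_2| .$$
Finally, for real $f\in C_c^\infty$,
$$\mathcal E(f,\langle v\rangle^4f)\ge c'|\langle v\rangle^{3/2}f|^2-C\|f\|_\bullet^2 .$$

The first fact shows that $\mathcal D$ contains the Hilbert space $\mathcal W=\{f\in\mathcal V:\langle v\rangle^{3/2}f\in V\}$. This gives (H2). It also shows that smooth cutoffs $\chi(v/L)$ are uniformly bounded on $\mathcal V$, so $\chi(v/L)f\rightharpoonup f$ in $\mathcal V$. In (H3), take $\psi=\chi(v/L)f$, take real parts, and let $L\to\infty$. This gives $f=0$.

The second fact gives (3), because $|\mu^pf|\lesssim\min(|f|,\|f\|_\bullet)$.

By the third fact, for large $L$ the form
$$(f,\psi)\mapsto\langle(\Lambda+\Pi)f,(L+\langle v\rangle^4)\psi\rangle$$
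is coercive on $C_c^\infty$ for the norm of $\mathcal W$. It is continuous in $f\in\mathcal W$ for each $\psi\in C_c^\infty$. Lions' version of the Lax–Milgram theorem then solves $(\Lambda+\Pi)f=\Phi a$ in $\mathcal W$, and testing against $N$ gives $\Pi f=0$. Together with (20), this proves (H5).

Theorems 1–3 therefore apply to the Landau–Coulomb equation, with no additional velocity weight on the data.
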